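\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathbbm{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Born--Oppenheimer approximation for bulk matter]{The Born--Oppenheimer approximation for bulk Coulomb matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the classical treatment of nuclei for Coulomb matter in the thermodynamic limit. At every positive temperature and all chemical potentials, the resulting error in the pressure is bounded above and below by constant multiples of the mass ratio $m/M$. The error in the ground state energy per volume is $O((m/M)^{1/2})$. The nuclei may be bosons or fermions, and neither a spectral gap nor low density is assumed.
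\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Classical bounds for operator-valued potentials}

The partition function of a quantum particle lies between two classical ones. For a potential $W$ on $\R^d$ and $\tau>0$,
\begin{equation}\label{eq:scalar}
(4\pi\tau)^{-\frac d2}\int e^{-\gamma*W}\,dx\leq \Tr e^{\tau\Delta-W}\leq (4\pi\tau)^{-\frac d2}\int e^{-W}\,dx\,,
\end{equation}
where $\gamma$ is a Gaussian with variance proportional to $\tau$; see \cite{FH,Sy}. For nuclei moving among electrons, $W(x)$ is an operator. The upper bound, which is the Golden--Thompson inequality, remains valid in that case \cite{Si}. The path integral proof of the lower bound does not, and we use the following substitute.

Let $X$ be a $\sigma$-finite measure space and $A$ a selfadjoint operator in $L^2(X)$ with $\Tr e^{-A}<\infty$. Let $W(R)$, $R\in X$, be a measurable family of selfadjoint operators in a Hilbert space $\mathcal F$, with $W(R)\geq W_0$ and $\Tr e^{-W_0}<\infty$. Sums of operators are understood as forms. Put
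$$
k(R):=\|e^{-A/2}(\cdot,R)\|_2^2\,,\quad \psi_R:=\frac{e^{-A/2}(\cdot,R)}{k(R)^{1/2}}\,,\quad \widetilde W(R):=\int_X|\psi_R(y)|^2\,W(y)\,dy\,.
$$

\begin{theorem}\label{abstract}
Let $G(R)\geq0$ be operators in $\mathcal F$ with $\int\Tr G(R)\,dR=1$. If $\langle\psi_R|A|\psi_R\rangle\Tr G$, $\Tr G\widetilde W$ and $\Tr G\ln(G/k)$ are integrable, then
$$
\ln\Tr e^{-A-W}\geq-\int_X\Tr G(R)\Bigl(\widetilde W(R)+\ln\frac{G(R)}{k(R)}\Bigr)\,dR\,.
$$
\end{theorem}

This is a short consequence of the monotonicity of relative entropy, as we show in Section \ref{sec:abstract}. Most of the paper is devoted to its application.

\subsection{Heavy nuclei in bulk matter}

First-principles computations of the thermodynamics of matter usually treat the nuclei as classical particles moving on the free energy surface of the electrons. The problem we address is whether this is correct for a macroscopic sample, and how large the error per unit volume is.

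Let $\Omega_L=(-\frac L2,\frac L2)^3$ and let $\mathcal F$ be the fermionic Fock space over $L^2(\Omega_L;\mathbb C^2)$. We consider electrons at $x_1,\dots,x_N$ and nuclei of charge $Z\in\N$ at $R=(R_1,\dots,R_K)$. When the species does not matter we denote the positions by $y_j$ and the charges by $q_j\in\{-1,Z\}$. For $\mu\in\R$ let
$$
h_R:=\sum_i(-\Delta_{x_i}-\mu)+\sum_{j<l}\frac{q_jq_l}{|y_j-y_l|}\quad\text{in}\ \mathcal F\,,\qquad H_\epsilon:=-\epsilon^2\sum_k\Delta_{R_k}+h_R\,.
$$
Here $\epsilon^2=m/M$ is the ratio of the electronic to the nuclear mass, and all Laplacians have Dirichlet boundary conditions. In $H_\epsilon$ the nuclei are spinless bosons or spinless fermions; everything below holds in both cases.

Fix a nuclear chemical potential $\nu\in\R$. The ground state energies per volume with quantum and with clamped nuclei are
\begin{align*}
e_\epsilon&:=\limsup_{L\to\infty}L^{-3}\inf_K\bigl(\inf\spec H_\epsilon-\nu K\bigr)\,,\\
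e_0&:=\limsup_{L\to\infty}L^{-3}\inf_K\inf_{R\in\Omega_L^K}\bigl(\inf\spec h_R-\nu K\bigr)\,.
\end{align*}
We begin with the simpler of our two results on matter.

\begin{theorem}\label{zero}
For all $Z\in\N$ and $\mu,\nu\in\R$ there is a $C$ such that
$$
0\leq e_\epsilon-e_0\leq C\epsilon\qquad\text{for all}\ 0<\epsilon\leq1\,.
$$
\end{theorem}

At inverse temperature $\beta$ we set $\Theta_R:=\Tr e^{-\beta h_R}$, $z_\epsilon:=e^{\beta\nu}(4\pi\beta\epsilon^2)^{3/2}$ and
$$
\Xi_\epsilon(L):=\sum_{K\geq0}z_\epsilon^K\,\Tr e^{-\beta H_\epsilon}\,,\qquad
\Xi_0(L):=\sum_{K\geq0}\frac{e^{\beta\nu K}}{K!}\int_{\Omega_L^K}\Theta_R\,dR\,.
$$
The second factor in $z_\epsilon$ cancels the classical momentum integral, so $\Xi_0$ is the Born--Oppenheimer approximation to $\Xi_\epsilon$. The pressures are
$$
p_\epsilon:=\limsup_{L\to\infty}\,(\beta L^3)^{-1}\ln\Xi_\epsilon(L)\,,\qquad\epsilon\geq0\,.
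$$
Our main result is the following.

\begin{theorem}\label{main}
For all $Z\in\N$, $\beta>0$ and $\mu,\nu\in\R$ there are $c,C,\epsilon_0>0$ such that
$$
c\,\epsilon^2\leq p_0-p_\epsilon\leq C\,\epsilon^2\qquad\text{for all}\ 0<\epsilon\leq\epsilon_0\,.
$$
\end{theorem}

Thus the error has exactly the order $m/M$. Since the parameters are arbitrary, this holds in every phase, whether insulating or metallic, and at phase transitions. We do not prove that $\epsilon^{-2}(p_0-p_\epsilon)$ converges. The order $\epsilon$ in Theorem \ref{zero} is that of zero-point vibrations, but there we prove no matching lower bound.

The thermodynamic limit with quantum nuclei was constructed by Lieb and Lebowitz \cite{LL}. Hainzl, Lewin and Solovej \cite{HLS} gave a second proof and also treated classical movable nuclei. (We work with upper limits only so as not to depend on the precise settings of these papers.) We are not aware of an earlier theorem comparing the two models in this limit, even without a rate.

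The rigorous theory of the approximation of Born and Oppenheimer \cite{BO} for Coulomb systems concerns a fixed molecule and an isolated part of its electronic spectrum; see \cite{CDS,Ha,KMSW}. Canonical averages for matrix-valued potentials are studied in \cite{KPSS}. Classical limits with bounds that survive the thermodynamic limit were obtained by Lieb \cite{Li} for spin systems, and Baumgartner \cite{Ba} gave classical bounds for continuum particles with Bose or Fermi statistics. The order $m/M$ in Theorem \ref{main} is the one predicted by the formal Wigner--Kirkwood expansion \cite{Wi,Ki,Zw}.

Let us explain the difficulty. Theorem \ref{abstract} spreads each nucleus over a distance of order $\epsilon$. This costs $\epsilon^2$ times the sum of the electron densities at the nuclei. In a region of density $\rho$ that sum is of order $\rho^2$ per volume, while the energy is only of order $\rho^{5/3}$. Stability of matter therefore does not control it, and one has to show that dense regions are rare in equilibrium.

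We do so for a slightly more general measure. Let $V(x):=\dist(x,\Omega_L)^2$ and
$$
S_k:=\sum_{l}\exp\Bigl(1-\sqrt{1+|R_k-R_l|^2}\Bigr)\geq1\,.
$$
We call a symmetric function $U$ of the nuclear positions \emph{admissible} if $U(\emptyset)=0$ and
\begin{equation}\label{eq:adm}
-1\leq U(R)-U(R\setminus R_k)\leq C_0+\ln S_k\,,
\end{equation}
where $C_0$ is an absolute constant, fixed in Section \ref{sec:main}. Put
$$
\Xi[U]:=\sum_{K\geq0}\frac1{K!}\int_{\R^{3K}}e^{U(R)+\beta\sum_k(\nu-V(R_k))}\,\Theta_R\,dR\,.
$$
The normalized integrand is a probability distribution for $R$. We write $\langle\cdot\rangle_R$ for the Gibbs state of $h_R$, and $\E$ for $\langle\cdot\rangle_R$ followed by the average over $R$.

\begin{theorem}\label{pairs}
Let $\beta_0>0$. There is a $C=C(Z,\mu,\nu,\beta_0)$ such that for all $\beta\geq\beta_0$, $L\geq1$, $\sigma>0$ and all admissible $U$,
\begin{align}
\E\,\#\{(i,k):\ |x_i-R_k|\leq\sigma\}&\leq C(\sigma^3+\sigma^4)L^3\,,\label{eq:en}\\
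\E\,\#\{(k,l):\ k\neq l\,,\ |R_k-R_l|\leq\sigma\}&\leq C\sigma^4L^3\,,\label{eq:nn}
\end{align}
and $\E\sum_kS_k^2\leq CL^3$.
\end{theorem}

The proof combines four facts. Many electrons can gather only where the electrostatic potential is high. By Gauss's law, a region of high potential contains nuclei. A nucleus at high potential can be removed at a gain, unless many electrons are close to it. Likewise, nuclei do not cluster unless many electrons are close to them.

Theorems \ref{abstract} and \ref{pairs} yield the upper bound on $p_0-p_\epsilon$. For the lower bound we move a suitable scalar potential from one factor of the Golden--Thompson inequality to the other.

%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{abstract}}\label{sec:abstract}

The map $G\mapsto\Gamma:=\int|\psi_R\rangle\langle\psi_R|\otimes G(R)\,dR$ is completely positive and preserves the trace. It sends $k(R)e^{-W_0}$ to $e^{-A}\otimes e^{-W_0}$. Relative entropy does not increase under such maps \cite{Uh}, so
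$$
\Tr\Gamma\ln\Gamma+\Tr\Gamma(A+W_0)\leq\int_X\Tr G\bigl(\ln(G/k)+W_0\bigr)\,dR\,.
$$
The two terms involving $W_0$ are finite and equal. We replace them by $\Tr\Gamma W$ and $\int\Tr G\widetilde W\,dR$, which are also finite and equal. By the Gibbs variational principle the left side is then at least $-\ln\Tr e^{-A-W}$. This proves the theorem.

\medskip

We will apply Theorem \ref{abstract} to distinguishable nuclei. The next lemma restores the statistics. Let $\delta_k:=\min\{1,\min_{l\neq k}|R_k-R_l|\}$.

\begin{lemma}\label{stat}
There is an absolute constant $C_1$ with the following property. Fix $K$ and let $H^\sharp:=H_\epsilon+C_1\epsilon^2\sum_k\delta_k^{-2}$ act in $L^2(\Omega_L^K)\otimes\mathcal F$, without symmetry in $R$. Then, for either statistics,
$$
\inf\spec H_\epsilon\leq\inf\spec H^\sharp\qquad\text{and}\qquad\Tr e^{-\beta H_\epsilon}\geq\frac1{K!}\Tr e^{-\beta H^\sharp}\,.
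$$
\end{lemma}

\begin{proof}
Fix a smooth, real, radial $\vartheta$ supported in the unit ball with $\|\vartheta\|_2=1$. For $Y\in\R^{3K}$ let
$$
\chi_Y(R):=\prod_k(10/\delta_k)^{3/2}\,\vartheta\bigl(10(Y_k-R_k)/\delta_k\bigr)\,.
$$
Then $\int\chi_Y^2\,dY=1$. Since each factor is normalized and $|\nabla_R\delta_k|\leq\sqrt2$, we also have $\int|\nabla_R\chi_Y|^2\,dY\leq C_1\sum_k\delta_k^{-2}$.

If $\chi_Y(R)\neq0$, then $Y_k$ is the unique point of $Y$ closest to $R_k$. Hence the sets $\{\chi_Y\circ\pi\neq0\}$ are disjoint for different permutations $\pi$. It follows that
$$
B_Y\psi:=(K!)^{-1/2}\sum_\pi(\pm1)^\pi(\chi_Y\psi)\circ\pi
$$
has the same norm and the same energy as $\chi_Y\psi$. We have $\int B_Y^*B_Y\,dY=1$, and $\int B_YB_Y^*\,dY=K!$ on the (anti)symmetric subspace. By the IMS formula,
$$
\int\langle B_Y\psi|H_\epsilon|B_Y\psi\rangle\,dY\leq\langle\psi|H^\sharp|\psi\rangle\,.
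$$
This gives the first claim. For the second we use Jensen's inequality in an eigenbasis, as is done for partial traces in \cite[Theorem 1]{CFL}. If $H^\sharp\psi=E\psi$ and $\|\psi\|=1$, then
$$
e^{-\beta E}\leq\int\langle B_Y\psi|e^{-\beta H_\epsilon}|B_Y\psi\rangle\,dY\,,
$$
and it remains to sum over $\psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%

\section{Pair correlations: Proof of Theorem \ref{pairs}}\label{sec:pairs}

In this section and the next, $c$ and $C$ depend only on $Z,\mu,\nu,\beta_0$. We write $\phi(x):=\sum_jq_j|x-y_j|^{-1}$, and $\phi^*(y_j)$ for the potential generated at $y_j$ by the other particles. Let $\eta_\rho$ be the uniform probability density on the ball $B(0,\rho)$ and $Y_\rho:=|\cdot|^{-1}-\eta_\rho*|\cdot|^{-1}$. By Newton's theorem,
\begin{equation}\label{eq:Y}
\tfrac12|x|^{-1}\1(|x|\leq\rho/3)\leq Y_\rho(x)\leq|x|^{-1}\1(|x|<\rho)\,.
\end{equation}

\subsection{Stability}

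The Lieb--Yau inequality (\cite{LY}; see also \cite[Theorem 1]{HLS}) bounds the Coulomb energy from below by
$$
-C\sum_i\dist(x_i,R)^{-1}+\frac{Z^2}4\sum_k\max_{l\neq k}|R_k-R_l|^{-1}\,.
$$
Let $n_Q$ be the number of nuclei in a unit lattice cube $Q$. The Lieb--Thirring inequality \cite{LT} for the first sum and a packing argument for the second give
\begin{equation}\label{eq:stab}
h_R\geq\sum_i\bigl(-\tfrac12\Delta_{x_i}-C\bigr)-CK+c\sum_Qn_Q^{4/3}\,.
\end{equation}
By \eqref{eq:adm}, $-K\leq U\leq C_0K+6\sum_kS_k^{1/6}\leq C\sum_Qn_Q^{7/6}$. Together with the bound for the free Fermi gas, this shows that
$$
e^{U+\beta\sum_k(\nu-V(R_k))}\,\Theta_R\leq e^{C\beta L^3}e^{-\frac\beta2\sum_kV(R_k)}\,.
$$
Hence $1\leq\Xi[U]\leq e^{C\beta L^3}$. The same holds if $\mu$ and $\nu$ are raised by one, or if $h_R$ or $V$ is multiplied by $\frac12$. Therefore
\begin{equation}\label{eq:global}
\E(N+K)^p\leq C_pL^{3p}\,,\qquad\E\,h_R\leq CL^3\,,\qquad\E\sum_kV(R_k)\leq CL^3\,.
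\end{equation}

\subsection{Removing and moving particles}

A \emph{cutoff} is a symmetric Lipschitz function $g$ of the electron positions with values in $[0,1]$, which may depend measurably on $R$. Its gradient $\nabla g$ is taken in all electron coordinates. If $h_R\Psi_n=E_n\Psi_n$ is an orthonormal eigenbasis and $\theta$ is a real Lipschitz function of compact support on $\R^3$, we set
$$
T_R(\theta,g):=\Theta_R^{-1}\sum_ne^{-\beta E_n}\sum_i\bigl\|\nabla_{x_i}\bigl(\theta(x_i)g\Psi_n\bigr)\bigr\|^2\,.
$$
Parts (a) and (b) of the next lemma are versions of the energy--entropy balance inequalities \cite{FV}. Part (c) adapts the isotropic averaging that Thoma \cite{Th} used for the classical Coulomb gas.

\begin{lemma}\label{moves}
{\rm(a)} For every $R$, every cutoff $g$, $0<\kappa\leq\frac12$ and $\lambda\geq0$,
\begin{align*}
(1-\kappa)T_R(\theta,g)&\leq\Bigl\langle\sum_i\Bigl(\theta(x_i)^2g^2\bigl(\phi^*(x_i)+\mu+\lambda\bigr)+|\nabla(\theta(x_i)g)|^2\Bigr)\Bigr\rangle_R\\
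&\quad+C\kappa^{-3/2}e^{-\beta\lambda}\int_{\Omega_L}\theta^2\,.
\end{align*}
{\rm(b)} If the cutoffs $g_k$ vanish whenever $S_k>S$, then
$$
\E\sum_kg_k^2\bigl(Z\phi^*(R_k)-\lambda\bigr)\leq\E\sum_k|\nabla g_k|^2+CSe^{-\beta(\lambda-\nu)}L^3\,.
$$
{\rm(c)} For $0<r\leq1$ let $M_k:=Z\sum_{l\neq k}Y_{4r}(R_l-R_k)-\langle\sum_iY_{4r}(x_i-R_k)\rangle_R$. Then
$$
\E\sum_kS_k^{-1}e^{\beta(ZM_k-16)}\leq CL^3\,.
$$
\end{lemma}

\begin{proof}
Let $B$ be a bounded operator in $\mathcal F$ and $R'$ a second configuration. Expanding in eigenfunctions of $h_{R'}$ and using $s\leq\beta^{-1}e^{\beta s}$, we find
\begin{equation}\label{eq:eeb}
\sum_ne^{-\beta E_n}\langle B\Psi_n|E_n-h_{R'}-\lambda|B\Psi_n\rangle\leq\beta^{-1}e^{-\beta\lambda}\|B\|^2\,\Theta_{R'}\,.
\end{equation}
We also use the IMS formula $\langle F\Psi_n|h_R-E_n|F\Psi_n\rangle=\int|\nabla F|^2|\Psi_n|^2$ for real, bounded Lipschitz functions $F$, which need not be symmetric.

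For (a), take $R'=R$ and $B=a(\theta e^{ip\cdot x})g$, where $a$ annihilates an electron of given spin. Then $\|B\|^2\leq\int_{\Omega_L}\theta^2$. Replace $\lambda$ by $\lambda+\kappa|p|^2$ in \eqref{eq:eeb}, integrate over $p$ and sum over the spin. By Plancherel's theorem, the $n$-th inner product becomes
$$
\sum_i\bigl\langle F_i\Psi_n\big|E_n-h^{(i)}+\kappa\Delta_{x_i}-\lambda\big|F_i\Psi_n\bigr\rangle\,,\qquad F_i:=\theta(x_i)g\,.
$$
Here $h^{(i)}=h_R+\Delta_{x_i}+\mu+\phi^*(x_i)$ is the Hamiltonian of the other electrons. The IMS formula gives (a).

For (b), take $R'=R\setminus R_k$ and $B=g_k$. Since $h_R-h_{R'}=Z\phi^*(R_k)$, we obtain
$$
\Theta_R\bigl\langle g_k^2(Z\phi^*(R_k)-\lambda)-|\nabla g_k|^2\bigr\rangle_R\leq\beta^{-1}e^{-\beta\lambda}\,\Theta_{R'}\,\1(S_k\leq S)\,.
$$
Now sum over $k$ and integrate, using \eqref{eq:adm} and $\int e^{-\beta V}\leq CL^3$.

For (c), let $R^y$ arise from $R$ by moving $R_k$ to $R_k+y$, and let $\omega(R)$ be the integrand of $\Xi[U]$. The Peierls--Bogoliubov inequality says that $\ln\Theta_{R^y}\geq\ln\Theta_R-\beta\langle h_{R^y}-h_R\rangle_R$. When $y$ is averaged against $\eta_{4r}$, the last expectation becomes $-ZM_k$, and $V(R_k+y)$ becomes at most $V(R_k)+16$. Also $U(R^y)\geq U(R)-1-C_0-\ln S_k$. By Jensen's inequality,
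$$
S_k^{-1}e^{\beta(ZM_k-16)}\,\omega(R)\leq C\int\eta_{4r}(y)\,\omega(R^y)\,dy\,.
$$
Integrating and summing over $k$ gives the bound $C\,\E K\leq CL^3$.
\end{proof}

\subsection{Local moments}

For $0<r\leq1$ let $w_r(x):=(1+|x|^2/r^2)^{-2}$. For $u\in\R^3$ put
$$
N_r(u):=\sum_iw_r(x_i-u)\,,\qquad n_r(u):=\sum_kw_r(R_k-u)\,,
$$
$$
P_r(u):=r^{-3}\int w_r(x-u)^2\phi(x)_+\,dx\,,\qquad I_r:=r^{0.1}N_r+r^{0.2}n_r+r^{1.5}P_r\,.
$$
The definitions imply
\begin{equation}\label{eq:I}
\begin{gathered}
I_r\leq(r/r')^7I_{r'}\ \ \text{if}\ r'\leq r\,,\qquad I_r(u)\leq CI_r(u')\ \ \text{if}\ |u-u'|\leq10r\,,\\
I_r\leq Cr^{0.1}(N+K)\,,\qquad S_k\leq Cr^{-4}n_r(R_k)\,.
\end{gathered}
\end{equation}
The gradients in the electron coordinates satisfy $|\nabla N_r|^2\leq Cr^{-2}N_r$ and $|\nabla P_r|^2\leq Cr^{-4}N_r$, so that $|\nabla I_r|^2\leq Cr^{-1.9}I_r$.

By \eqref{eq:Y}, an electron with $|x_i-u|\leq5r$ satisfies
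\begin{equation}\label{eq:pot}
\phi^*(x_i)\leq CP_r(u)+Cr^{-1}+Z\sum_{|R_k-u|\leq6r}|x_i-R_k|^{-1}\,.
\end{equation}
If the last sum has $n$ terms, the hydrogen bound shows that its contribution is at most $-\frac14\Delta_{x_i}+Z^2n^2$ as a form. Let $0\leq\theta_u\leq1$ equal one on $B(u,4r)$ and vanish outside $B(u,5r)$, with $|\nabla\theta_u|\leq1/r$. Lemma \ref{moves}(a) with $\kappa=\frac12$ and $\lambda=1/r$ gives, with $I=I_r(u)$,
\begin{equation}\label{eq:kin}
\begin{aligned}
T_R(\theta_u,g)&\leq C\bigl\langle r^{-2.1}(I+rI^3)g^2+r^{-0.1}I|\nabla g|^2\bigr\rangle_R\\
&\quad+Ce^{-\beta/r}|\Omega_L\cap B(u,5r)|\,.
\end{aligned}
\end{equation}
By Hardy's inequality,
\begin{equation}\label{eq:hardy}
\Bigl\langle g^2\sum_{|x_i-u|<4r}|x_i-u|^{-1}\Bigr\rangle_R\leq16r\,T_R(\theta_u,g)\,.
\end{equation}
Taking $g=1$ and $u=R_k$, and recalling \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:close}
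\sum_{l\neq k}\frac{\1(|R_l-R_k|\leq r)}{|R_l-R_k|}\leq C\Bigl(1+(M_k)_++r^{-1.1}\bigl\langle I_r(R_k)+rI_r(R_k)^3\bigr\rangle_R\Bigr)\,.
\end{equation}

The following estimate is the core of the proof.

\begin{lemma}\label{moments}
For every $p\geq1$ we have $\E\sum_jI_1(y_j)^p\leq C_pL^3$.
\end{lemma}

\begin{proof}
We work at a small scale $r$ and write $I=I_r$ and $w=w_r$. Let
$$
\mathcal R(r):=\E\sum_jI(y_j)^3\,\1\bigl(I(y_j)\geq r^{-0.005}\bigr)\,.
$$
We call a quantity \emph{negligible} if there is an absolute constant $b$ such that, for every $s$ and all $r\leq r_s$, it is at most $C_s(r^sL^3+r^{-b}\mathcal R(r))$. Here $C_s$ and $r_s>0$ may also depend on $Z,\mu,\nu,\beta_0$. Multiplication by a fixed power of $r$ preserves this property. Our aim is to show that
\begin{equation}\label{eq:aim}
\E\,\#\{j:\ I(y_j)\geq1\}\quad\text{is negligible.}
\end{equation}

We use the cutoff $\chi_u:=\min\{1,(2-r^{0.01}I(u))_+\}$, for which
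$$
|\nabla\chi_u|^2\leq Cr^{-2}\,\1\bigl(r^{-0.01}\leq I(u)\leq2r^{-0.01}\bigr)\,.
$$
For a large integer $J$ and $1\leq l<J$ we put $\zeta_l(s):=\min\{1,(Js-l)_+\}$.

\medskip

\emph{Step 1. Electrons.} Call an electron \emph{crowded} if at least $m:=r^{-0.09}$ electrons lie within distance $r$ of it. For $u\in r\mathbb Z^3$ let $F_u:=\sum_i\theta_u(x_i)^2$ and
$$
b_l:=\E\,\#\{u:\ F_u\geq lm/J\,,\ I(u)\leq r^{-0.01}\}\,.
$$
Take $g=\chi_u\zeta_l(F_u/m)$. Since $|\nabla F_u|^2\leq4r^{-2}F_u$, we have $|\nabla g|^2\leq C_Jr^{-2}$.

For $E>0$ the operator $\theta_u(-\Delta-E)_-\theta_u$ has trace at most $CE^{5/2}r^3$. The Pauli principle therefore gives
$$
T_R(\theta_u,g)\geq\bigl\langle g^2(EF_u-CE^{5/2}r^3)\bigr\rangle_R\geq c_Jr^{-2}m^{5/3}\langle g^2\rangle_R\,,
$$
where we chose $E$ to be a small multiple of $r^{-2}(m/J)^{2/3}$. We compare this with \eqref{eq:kin} and sum over $u$. By \eqref{eq:I}, the expected number of $u$ with $F_u>0$ and $I(u)>r^{-0.01}$ is at most $C\mathcal R(r)$. Since $m^{5/3}=r^{-0.15}$, we obtain
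$$
b_{l+1}\leq C_J\bigl(r^{0.04}\,b_l+\mathcal R(r)+e^{-\beta/r}L^3\bigr)\,.
$$
Now $b_1\leq CL^3$, the integer $J$ is arbitrary, and $b_J$ does not depend on $J$. Hence $b_J$ is negligible.

Every crowded electron is within distance $r$ of some $u$ with $F_u\geq m$. If $I(u)>r^{-0.01}$, the electron is counted in $\mathcal R(r)$. Otherwise at most $Cr^{-0.11}$ electrons belong to this $u$. So the expected number of crowded electrons is negligible.

\medskip

\emph{Step 2. Nuclei.} Call a nucleus \emph{crowded} if at least $r^{-0.19}$ nuclei lie within distance $r$ of it. The expected number of $k$ with
$$
\bigl\langle I(R_k)^3\,\1(I(R_k)\geq r^{-0.005})\bigr\rangle_R\geq1
$$
is at most $\mathcal R(r)$. For the other $k$ we have $\langle I(R_k)+rI(R_k)^3\rangle_R\leq Cr^{-0.005}$, and thus $S_k\leq r^{-5}$ by \eqref{eq:I}. If such a nucleus is crowded, the left side of \eqref{eq:close} is at least $\frac12r^{-1.19}$, which forces $M_k\geq1/r$. By Lemma \ref{moves}(c), the expected number of crowded nuclei is negligible.

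\medskip

\emph{Step 3. The potential at the nuclei.} Let $\rho:=r^{1.03}$, $\Phi:=\eta_\rho*\phi$, $t:=r^{-1.49}$ and
$$
c_l:=\E\,\#\{k:\ \Phi(R_k)\geq lt/(2J)\,,\ I(R_k)\leq r^{-0.01}\}\,.
$$
We apply Lemma \ref{moves}(b) with $g_k=\chi_{R_k}\zeta_l(2\Phi(R_k)/t)$, $S=r^{-5}$ and $\lambda=1/r$. From $|\nabla\Phi(R_k)|^2\leq C\rho^{-4}N_r(R_k)$, where the gradient is again in the electron coordinates, we get
\begin{align*}
|\nabla g_k|^2&\leq C_Jr^{-1.25}\,\1\bigl(\Phi(R_k)\geq lt/(2J)\,,\ I(R_k)\leq r^{-0.01}\bigr)\\
&\quad+C_Jr^{-2}\,\1\bigl(I(R_k)\geq r^{-0.01}\bigr)\,.
\end{align*}
By \eqref{eq:Y},
$$
\phi^*(R_k)\geq\Phi(R_k)-C\rho^{-1}-\sum_{|x_i-R_k|<\rho}|x_i-R_k|^{-1}\,.
$$
By \eqref{eq:hardy} and \eqref{eq:kin}, the expectation of $g_k^2$ times the last sum is at most $C\langle r^{-1.11}g_k^2+|\nabla g_k|^2\rangle_R+Ce^{-\beta/r}$. The numbers $r^{-1.11}$, $\rho^{-1}$ and $\lambda$ are small compared with $t/J$. We conclude that
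$$
c_{l+1}\leq C_J\bigl(r^{0.24}\,c_l+r^{-1}\mathcal R(r)+e^{-\beta/(2r)}L^3\bigr)\,.
$$
As in Step 1, it follows that $c_J$ is negligible.

\medskip

\emph{Step 4. Gauss's law.} The function $f:=(\Phi-t)_+$ has compact support. Testing $-\Delta\Phi=4\pi\sum_jq_j\eta_\rho(\cdot-y_j)$ with it gives
$$
\frac1{4\pi}\int_{\R^3}|\nabla f|^2+\sum_i\eta_\rho*f(x_i)=Z\sum_k\eta_\rho*f(R_k)\,.
$$
Each term on the right is at most $C(r/\rho)^3P_r(R_k)\leq Cr^{-2}I(R_k)$.

We claim that $\eta_\rho*f(R_k)>0$ and $I(R_k)\leq r^{-0.01}$ together imply $\Phi(R_k)\geq t/2$. Let $\phi_0$ be the potential of the particles outside $B(R_k,4r)$. On $B(R_k,2r)$ it is harmonic, and there
$$
|\Phi-\phi_0|\leq C(N_r+n_r)(R_k)/\rho\leq Cr^{-1.24}\,.
$$
By the mean value property, $\phi_0\leq a:=Cr^{-1.51}$ on this ball. There is an $x\in B(R_k,\rho)$ with $\Phi(x)>t$, and thus $\phi_0(x)\geq0.9\,t$. Harnack's inequality for $a-\phi_0$ gives
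$$
\phi_0(R_k)\geq\phi_0(x)-Ca\rho/r\geq0.9\,t-Cr^{-1.48}\,,
$$
which proves the claim. By Step 3, the expectation of
$$
\mathcal G:=\int_{\R^3}|\nabla f|^2+\sum_j\eta_\rho*f(y_j)
$$
is therefore negligible.

\medskip

\emph{Step 5. Proof of \eqref{eq:aim}.} For any $u$, the particles that are not crowded contribute at most $Cr^{0.01}$ to $r^{0.1}N_r(u)+r^{0.2}n_r(u)$. Next, $\phi_+\leq t+f+Z\sum_kY_\rho(\cdot-R_k)$. Moreover, Poincar\'e's inequality on the balls $B(u,2^lr)$, $l\geq0$, gives
$$
r^{-3}\int w(x-u)^2f(x)\,dx\leq C\eta_\rho*f(u)+Cr^{-1}\Bigl(\int w(x-u)|\nabla f|^2\,dx\Bigr)^{1/2}.
$$
Hence $r^{1.5}P_r(u)$ is at most $Cr^{0.01}+Cr^{0.3}I(u)$ plus $r^{1.5}$ times this right side. For small $r$, any particle with $I(y_j)\geq1$ thus satisfies
$$
c\leq\sum_{l\ \text{crowded}}w(y_l-y_j)+\eta_\rho*f(y_j)+\int w(x-y_j)|\nabla f|^2\,dx\,.
$$
We sum this over those $j$ with $I(y_j)<r^{-0.005}$. A cube of side $r$ contains at most $C/r$ of them, so their number is at most $Cr^{-1}(\#\{\text{crowded particles}\}+\mathcal G)$. The remaining $j$ are counted in $\mathcal R(r)$. This proves \eqref{eq:aim}.

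\medskip

\emph{Step 6. Summation over scales.} Let $1/\Lambda_j$ be the smallest dyadic $r\leq1$ with $I_r(y_j)\geq1$, and let $\Lambda_j=1$ if there is none. By \eqref{eq:I} and \eqref{eq:global}, $\E\sum_j\Lambda_j^p$ is finite for every $p$. Also by \eqref{eq:I}, $I_r(y_j)\leq\max\{1,(2r\Lambda_j)^7\}$ for dyadic $r$.

In particular, a particle contributes to $\mathcal R(r)$ only if $1/r\leq(2\Lambda_j)^\alpha$, where $\alpha:=(1+0.005/7)^{-1}<1$. We use \eqref{eq:aim} with $s=p+1$, multiply by $r^{-p}$ and sum over dyadic $r\leq r_s$. The larger $r$ contribute at most $C_pL^3$. The result is
$$
\E\sum_j\Lambda_j^p\leq C_pL^3+C_p\,\E\sum_j\Lambda_j^{21+\alpha(p+b)}\,.
$$
Since $b$ does not depend on $p$, the last exponent is smaller than $p$ when $p$ is large. The last term can then be absorbed by Young's inequality. As $I_1(y_j)\leq(2\Lambda_j)^7$, the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}

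From now on $r=1$. Lemma \ref{moments} gives the bound on $S_k$. It also gives \eqref{eq:en} and \eqref{eq:nn} for $\sigma\geq\frac18$, since $B(u,\sigma)$ then contains at most $C\sigma^4I_1(u)$ particles.

By Lemma \ref{moves}(c), $\E\sum_k(M_k)_+^4\leq CL^3+C\,\E\sum_k(1+\ln S_k)^4\leq CL^3$. We raise \eqref{eq:close} to the fourth power and obtain \eqref{eq:nn} for all $\sigma$.

It remains to prove \eqref{eq:en} for small $\sigma$. Let $\xi$ be a smooth radial probability density, supported in the unit ball and positive on $\overline{B(0,\frac12)}$, and put $\xi_\sigma:=\sigma^{-3}\xi(\cdot/\sigma)$. Fix $R$ and $k$, and choose $R_k$ as the origin. For dyadic $\kappa\leq\frac12$ the function
$$
v_\kappa:=(\xi_\kappa-\xi_{2\kappa})*|\cdot|^{-1}
$$
is smooth, nonnegative and supported in $\overline{B(0,2\kappa)}$. It satisfies $v_\kappa\leq C/\kappa$ and $|\nabla\sqrt{v_\kappa}|^2\leq\sup|\nabla^2v_\kappa|\leq C\kappa^{-3}$.

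We apply Lemma \ref{moves}(a) with $\theta=\sqrt{v_\kappa}$, $g=1$ and $\lambda=1/\kappa$. We use that, for any $\Psi$,
\begin{align*}
(1-\kappa)\|\nabla(\theta\Psi)\|^2&\geq(1-2\kappa)\int\bigl(v_\kappa|\nabla\Psi|^2+|\nabla\theta|^2|\Psi|^2\bigr)-\frac12\int|\Psi|^2\Delta v_\kappa\,.
\end{align*}
This gives
$$
-\frac12\Bigl\langle\sum_i\Delta v_\kappa(x_i)\Bigr\rangle_R\leq\Bigl\langle\sum_i\Bigl(v_\kappa(x_i)\phi^*(x_i)+C\kappa^{-2}\1(|x_i|<2\kappa)\Bigr)\Bigr\rangle_R+C\kappa^2\,.
$$
We sum over dyadic $\kappa\in[\sigma,\frac12]$, where $\sigma$ is dyadic. Then $-\Delta\sum v_\kappa=4\pi(\xi_\sigma-\xi_1)$ and $\sum v_\kappa\leq|x|^{-1}\1(|x|<1)$. Therefore
\begin{align*}
\Bigl\langle\sum_i\xi_\sigma(x_i)\Bigr\rangle_R&\leq C+C\Bigl\langle\sum_{|x_i|<1}\bigl(|x_i|^{-2}+\phi^*(x_i)_+^2\bigr)\Bigr\rangle_R\\
&\leq C+C\bigl\langle N_1(0)(1+P_1(0))^2\bigr\rangle_R+Cn_1(0)^2\,T_R(\theta_0,1)\,,
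\end{align*}
by \eqref{eq:pot} and Hardy's inequality. By \eqref{eq:kin} this is at most $C\langle(1+I_1(R_k))^5\rangle_R$. Summing over $k$ and using Lemma \ref{moments}, we obtain \eqref{eq:en}. This completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%

\section{Zero temperature: Proof of Theorem \ref{zero}}\label{sec:zero}

We first record three consequences of Theorem \ref{pairs}, which are also used in the next section.

First, let $\mathcal D\geq0$ be the electrostatic energy of the smeared charge $\sum_jq_j\eta_1(\cdot-y_j)$. By Newton's theorem,
$$
\mathcal D\leq h_R+C(N+K)+Z\sum_{i,k}|x_i-R_k|^{-1}\1(|x_i-R_k|<2)\,.
$$
Thus \eqref{eq:global} and \eqref{eq:en} give
\begin{equation}\label{eq:D}
\E\,\mathcal D\leq CL^3\,.
\end{equation}

Second, let $\mathcal A$ be the event that all nuclei lie within distance $d:=L^{3/4}$ of $\Omega_L$. We claim that for $U=0$ and large $L$, uniformly in $\beta\geq\beta_0$,
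\begin{equation}\label{eq:A}
\E\,\1_{\mathcal A}\geq\tfrac12\,.
\end{equation}
By \eqref{eq:D} we may assume that $\langle\mathcal D\rangle_R\leq L^{13/4}$. If $\dist(R_k,\Omega_L)>d$, then no electron is within distance $d$ of $R_k$. By Newton's theorem and the Schwarz inequality,
$$
\phi^*(R_k)\geq\eta_{d/2}*\eta_1*\phi(R_k)-C/d\geq-C(\mathcal D/d)^{1/2}-C/d\,.
$$
The Peierls--Bogoliubov inequality now gives $\Theta_R\leq e^{C\beta L^{5/4}}\Theta_{R\setminus R_k}$. So the probability of finding such a nucleus is at most $e^{C\beta L^{5/4}}\int_{V>L^{3/2}}e^{-\beta V}$, which tends to zero. This proves \eqref{eq:A}.

We denote by $\E'$ the expectation for $U=0$ conditioned on $\mathcal A$, and we put $L':=L+4L^{3/4}$.

Third, suppose that the nuclei are displaced independently according to a radial probability density bounded by $C\ell^{-3}e^{-|y|^2/\ell^2}$, where $\ell\leq1$. We denote the average over the displacements by a bar. Averaging lowers the nuclear repulsion, and it weakens each attraction $Z|x|^{-1}$ by at most $C|x|^{-1}e^{-|x|/\ell}$. The average of $|x|^{-2}\1(|x|<1)$, as a function of an internuclear distance, is at most $C|x|^{-2}e^{-|x|}$. Hence Theorem \ref{pairs} and \eqref{eq:A} imply
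\begin{equation}\label{eq:smear}
\E'\bigl(\overline{h_R}-h_R\bigr)\leq C\ell^2L^3\,,\qquad\E'\sum_k\overline{\delta_k^{-2}}\leq CL^3\,.
\end{equation}

\medskip

We turn to Theorem \ref{zero}. The \emph{lower bound} follows by dropping the kinetic energy of the nuclei.

For the \emph{upper bound} let $E_\epsilon(L)$ and $E_0(L)$ be the infima in the definitions of $e_\epsilon$ and $e_0$, and take $\beta_0=1$ and $U=0$. Fix a large $L$ and let $\beta\to\infty$. The mean of the energy $h_R+\sum_k(V(R_k)-\nu)$ converges to its essential infimum. The latter is at most $E_0(L)$, because $\inf\spec h_R$ is upper semicontinuous in $R$. By \eqref{eq:A} and since $V\geq0$, we can therefore choose $\beta$ with
$$
\E'(h_R-\nu K)\leq E_0(L)+1\,.
$$
For $R\in\mathcal A$ and an eigenfunction $\Psi_n$ of $h_R$, we use
$$
\prod_k\epsilon^{-3/4}\vartheta\bigl((\,\cdot-R_k)/\sqrt\epsilon\,\bigr)\otimes\Psi_n
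$$
as a trial function for $H^\sharp$ in $\Omega_{L'}$. Its nuclear kinetic energy is $C\epsilon K$. We average over $R$ and $n$ and apply Lemma \ref{stat} and \eqref{eq:smear} with $\ell=\sqrt\epsilon$. This gives $E_\epsilon(L')\leq E_0(L)+1+C\epsilon L^3$, which proves the theorem.

%%%%%%%%%%%%%%%%%%%%%%%

\section{Positive temperature: Proof of Theorem \ref{main}}\label{sec:main}

Constants may now depend on $\beta$. Let $\Xi_{\mathcal A}$ be the contribution of $\mathcal A$ to $\Xi[0]$. By \eqref{eq:A} and domain monotonicity, for large $L$,
\begin{equation}\label{eq:sandwich}
\Xi_0(L)\leq\Xi_{\mathcal A}\leq\Xi_0(L')\,,\qquad\Xi[0]\leq2\,\Xi_{\mathcal A}\,.
\end{equation}

\subsection{The upper bound on $p_0-p_\epsilon$}

We apply Theorem \ref{abstract} in the cube $\Omega_{L'}$, with $X=\bigsqcup_K\Omega_{L'}^K$ and
$$
A=-\beta\epsilon^2\Delta_R+\ln K!-K\ln z_\epsilon\,,\qquad W(R)=\beta h_R+C_1\beta\epsilon^2\sum_k\delta_k^{-2}\,.
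$$
An operator $W_0$ exists by \eqref{eq:stab}, and $\Tr e^{-A-W}\leq\Xi_\epsilon(L')$ by Lemma \ref{stat}. We take
$$
G(R)=\Xi_{\mathcal A}^{-1}\,\1_{\mathcal A}(R)\,\frac{e^{\beta\nu K}}{K!}\,e^{-\beta h_R}\,,
$$
with the electrons confined to the smaller cube $\Omega_L$. The integrability conditions follow from \eqref{eq:stab}, \eqref{eq:global} and the estimates below.

On $\mathcal A$ all nuclei have distance at least $L^{3/4}$ from $\partial\Omega_{L'}$. By the method of images, $k(R)\geq(1-\zeta)^Ke^{\beta\nu K}/K!$ there, where $\zeta$ decays faster than any power of $L$ at fixed $\epsilon$.

The density $|\psi_R|^2$ is a product over the nuclei. Each factor is a probability density bounded by $(1-\zeta)^{-1}$ times the normalized Gaussian proportional to $e^{-|y-R_k|^2/(\beta\epsilon^2)}$. Replacing the factors by these Gaussians changes the Coulomb energy by at most $C_\epsilon\zeta^{2/3}(N+K)^2$, whose expectation tends to zero. The nonnegative pair terms that bound $\sum_k\delta_k^{-2}$ are at most $(1-\zeta)^{-2}$ times their Gaussian averages.

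Thus Theorem \ref{abstract}, the inequality $V\geq0$ and \eqref{eq:smear} with $\ell^2=\beta\epsilon^2\leq1$ yield
$$
\ln\Xi_\epsilon(L')\geq\ln\Xi_{\mathcal A}-C\epsilon^2L^3-o(1)\qquad\text{as}\ L\to\infty\,.
$$
By \eqref{eq:sandwich}, this gives $p_0-p_\epsilon\leq C\epsilon^2$.

\subsection{The lower bound on $p_0-p_\epsilon$}

\emph{Step 1. The density is positive.} Let $K'$ be the number of nuclei in $\Omega_{5L}$. We claim that for all admissible $U$ and large $L$,
\begin{equation}\label{eq:dens}
\E K'\geq cL^3\,.
\end{equation}
Place $cL^3$ disjoint unit balls in $\Omega_L$. Fill each of them independently, with probability $s$, with one nucleus and $Z$ electrons in a fixed rotation invariant state of finite energy, the nucleus being uniformly distributed. By Newton's theorem different balls have zero mean interaction. Since $U\geq-K$, the variational principle gives $\ln\Xi[U]\geq cL^3s(\ln\frac1s-C)$. For small $s$ this is at least $c'L^3$.

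On the other hand, let $\Xi_a$ be $\Xi[U]$ with both $\mu$ and $\nu$ lowered by $a$. By \eqref{eq:stab}, $\ln\Xi_a\leq Ce^{-\beta a}L^3$, which is at most $c'L^3/2$ for large $a$. Jensen's inequality gives $\ln\Xi[U]\leq\ln\Xi_a+\beta a\,\E(N+K)$. Hence $\E(N+K)\geq cL^3$.

By \eqref{eq:global}, $\E(K-K')\leq CL$. Finally, test the smeared charge against a function with values in $[0,1]$ that equals one on $\Omega_{2L}$, vanishes outside $\Omega_{4L}$ and has gradient $O(1/L)$. This gives $N\leq ZK'+C(L\mathcal D)^{1/2}$. Together with \eqref{eq:D}, we obtain \eqref{eq:dens}.

\medskip

\emph{Step 2. A scalar potential.} For $\sigma<1<D$ let $v\in C_c^\infty(\R^3)$ be the radial solution of $\Delta v=\xi_D-\xi_\sigma$. Divide $\Omega_{5L}$ into cubes of diameter at most $D/2$ and comparable to $D$. By \eqref{eq:dens} and the Schwarz inequality, the expected number of pairs of nuclei in a common cube is at least $(cD^3-C)L^3$. With \eqref{eq:nn} we obtain
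$$
\E\sum_{k\neq l}\Delta v(R_k-R_l)\geq(c-CD^{-3}-C\sigma)L^3\,.
$$
We fix $D$ and $\sigma$ so that the right side is at least $c_1L^3$ with $c_1>0$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. For $\Lambda\geq1$ put
$$
F(R):=\sum_kF_k(R)\,,\qquad F_k(R):=\chi(S_k/\Lambda)\sum_{l\neq k}v(R_k-R_l)\,.
$$
The Laplacian in all nuclear coordinates satisfies
$$
\Delta F\geq2\sum_{k\neq l}\Delta v(R_k-R_l)-C\sum_kS_k\1(S_k\geq\Lambda)\,,
$$
with $C$ independent of $\Lambda$. Since $\E\sum_kS_k^2\leq CL^3$, we can fix $\Lambda$ so that
\begin{equation}\label{eq:DF}
\E\,\Delta F\geq c_1L^3\qquad\text{for all admissible}\ U\ \text{and large}\ L\,.
\end{equation}

The function $F_k$ vanishes unless $S_k\leq2\Lambda$. Its derivatives are bounded, with a factor $e^{-|R_l-R_k|}$ for each other variable $R_l$ that is differentiated. Moreover, a unit cube contains at most $C\Lambda$ nuclei with $S_k\leq2\Lambda+1$. Consequently,
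\begin{equation}\label{eq:F}
|\nabla_{R_k}F|\leq C\,,\qquad|F|+|\Delta^2F|\leq CK\,,\qquad|\Delta F(R)-\Delta F(R\setminus R_k)|\leq C\,.
\end{equation}

\medskip

\emph{Step 3. The Golden--Thompson inequality.} For $0<\kappa\leq1$ we split
$$
H_\epsilon=(-\epsilon^2\Delta_R+\kappa F)+(h_R-\kappa F)\,.
$$
Let $\mathcal K\geq0$ be the kernel of $e^{-\beta(-\epsilon^2\Delta_R+\kappa F)}$ on $\R^{3K}$. It dominates the Dirichlet kernel. So the Golden--Thompson inequality gives, for either statistics,
$$
\Tr e^{-\beta H_\epsilon}\leq\frac1{K!}\int_{\Omega_L^K}\sum_\pi\mathcal K(R,\pi R)\,e^{\beta\kappa F(R)}\,\Theta_R\,dR\,.
$$
We use the Feynman--Kac formula. A Brownian bridge from $R$ to $\pi R$ is a bridge from $R$ to $R$ plus a linear function. By the first bound in \eqref{eq:F},
$$
\mathcal K(R,\pi R)\leq\mathcal K(R,R)\prod_k\exp\Bigl(-\frac{|R_{\pi(k)}-R_k|^2}{4\beta\epsilon^2}+C|R_{\pi(k)}-R_k|\Bigr)\,.
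$$
For small $\epsilon$ it follows that $\sum_\pi\mathcal K(R,\pi R)\leq\mathcal K(R,R)\,e^{U_{\rm ex}(R)}$, where
$$
U_{\rm ex}(R):=\sum_k\ln\Bigl(1+\sum_{l\neq k}u(R_k-R_l)\Bigr)\,,\qquad u(x):=2e^{-|x|^2/(8\beta\epsilon^2)}\,.
$$

Next, $(4\pi\beta\epsilon^2)^{3K/2}\mathcal K(R,R)$ is the mean of $e^{-\mathcal X}$, where
$$
\mathcal X:=\beta\kappa\int_0^1F\bigl(R+\sqrt{2\beta}\,\epsilon\,b_s\bigr)\,ds
$$
and $b$ is a standard Brownian bridge in $\R^{3K}$. By \eqref{eq:F}, the mean of $\mathcal X$ is
$$
\beta\kappa\int_0^1\bigl(e^{\beta\epsilon^2s(1-s)\Delta}F\bigr)(R)\,ds=\beta\kappa F(R)+\frac{\beta^2\kappa\epsilon^2}6\,\Delta F(R)+O(\epsilon^4K)\,.
$$
The Lipschitz constant of $\mathcal X$ in the Cameron--Martin norm is at most $C\kappa\epsilon\sqrt K$. By Gaussian concentration \cite{Le}, the logarithm of the mean of $e^{-\mathcal X}$ exceeds the mean of $-\mathcal X$ by at most half the square of this constant.

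Altogether, $\Xi_\epsilon(L)\leq\Xi[U]$ with
$$
U:=U_{\rm ex}-\frac{\beta^2\kappa\epsilon^2}6\,\Delta F+C(\kappa^2\epsilon^2+\epsilon^4)K\,.
$$

\medskip

\emph{Step 4. Conclusion.} We check that $U$ is admissible for small $\epsilon$. Assume that $8\beta\epsilon^2\leq1$. Adding the nucleus $R_k$ increases $U_{\rm ex}$ by at least zero and at most
$$
\ln\Bigl(1+\sum_{l\neq k}u(R_k-R_l)\Bigr)+\sum_{l\neq k}\frac{u(R_l-R_k)}{1+\sum_{l'\neq k,l}u(R_l-R_{l'})}\,.
$$
The first term is at most $\ln S_k$ plus an absolute constant. For the second, divide space into cubes of diameter $\sqrt{8\beta}\,\epsilon$. Each denominator is at least half the number of nuclei, other than $R_k$, in the cube containing $R_l$. So this term is bounded by an absolute constant. We let $C_0-1$ be the sum of these two constants. By \eqref{eq:F}, the other terms in $U$ change by at most one when $\epsilon$ is small. This proves \eqref{eq:adm}.

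We may therefore use Theorem \ref{pairs} and \eqref{eq:DF} for the expectation $\E$ associated with this $U$. By \eqref{eq:nn}, $\E\,U_{\rm ex}\leq C\epsilon^4L^3$. Jensen's inequality gives
$$
\ln\Xi[U]-\ln\Xi[0]\leq\E\,U\leq\Bigl(-\frac{c_1\beta^2}6\,\kappa\epsilon^2+C\kappa^2\epsilon^2+C\epsilon^4\Bigr)L^3\,.
$$
We choose first $\kappa$ and then $\epsilon_0$ small, so that the right side is at most $-c\epsilon^2L^3$. By \eqref{eq:sandwich},
$$
\ln\Xi_\epsilon(L)\leq\ln\Xi_0(L')+\ln2-c\,\epsilon^2L^3
$$
for all large $L$. Hence $p_0-p_\epsilon\geq c\epsilon^2$, and the proof of Theorem \ref{main} is complete.

%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ba} B. Baumgartner, \textit{Classical bounds on quantum partition functions}. Comm. Math. Phys. \textbf{75} (1980), 25--41.

\bibitem{BO} M. Born, R. Oppenheimer, \textit{Zur Quantentheorie der Molekeln}. Ann. Phys. \textbf{84} (1927), 457--484.

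\bibitem{CFL} E. A. Carlen, R. L. Frank, S. Larson, \textit{A Jensen inequality for partial traces and applications to partially semiclassical limits}. Preprint (2025).

\bibitem{CDS} J.-M. Combes, P. Duclos, R. Seiler, \textit{The Born--Oppenheimer approximation}. In: Rigorous atomic and molecular physics, Plenum, New York, 1981, 185--213.

\bibitem{FV} M. Fannes, A. Verbeure, \textit{Correlation inequalities and equilibrium states}. Comm. Math. Phys. \textbf{55} (1977), 125--131.

\bibitem{FH} R. P. Feynman, A. R. Hibbs, \textit{Quantum mechanics and path integrals}. McGraw--Hill, New York, 1965.

\bibitem{Ha} G. A. Hagedorn, \textit{High order corrections to the time-independent Born--Oppenheimer approximation II: Diatomic Coulomb systems}. Comm. Math. Phys. \textbf{116} (1988), 23--44.

\bibitem{HLS} C. Hainzl, M. Lewin, J. P. Solovej, \textit{The thermodynamic limit of quantum Coulomb systems. Part II. Applications}. Adv. Math. \textbf{221} (2009), 488--546.

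\bibitem{KPSS} A. Kammonen, P. Plech\'a\v c, M. Sandberg, A. Szepessy, \textit{Canonical quantum observables for molecular systems approximated by ab initio molecular dynamics}. Ann. Henri Poincar\'e \textbf{19} (2018), 2727--2781.

\bibitem{Ki} J. G. Kirkwood, \textit{Quantum statistics of almost classical assemblies}. Phys. Rev. \textbf{44} (1933), 31--37.

\bibitem{KMSW} M. Klein, A. Martinez, R. Seiler, X. P. Wang, \textit{On the Born--Oppenheimer expansion for polyatomic molecules}. Comm. Math. Phys. \textbf{143} (1992), 607--639.

\bibitem{Le} M. Ledoux, \textit{The concentration of measure phenomenon}. American Mathematical Society, Providence, RI, 2001.

\bibitem{Li} E. H. Lieb, \textit{The classical limit of quantum spin systems}. Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{LL} E. H. Lieb, J. L. Lebowitz, \textit{The constitution of matter: Existence of thermodynamics for systems composed of electrons and nuclei}. Adv. Math. \textbf{9} (1972), 316--398.

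\bibitem{LT} E. H. Lieb, W. Thirring, \textit{Bound for the kinetic energy of fermions which proves the stability of matter}. Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{LY} E. H. Lieb, H.-T. Yau, \textit{The stability and instability of relativistic matter}. Comm. Math. Phys. \textbf{118} (1988), 177--213.

\bibitem{Si} B. Simon, \textit{Nonclassical eigenvalue asymptotics}. J. Funct. Anal. \textbf{53} (1983), 84--98.

\bibitem{Sy} K. Symanzik, \textit{Proof and refinements of an inequality of Feynman}. J. Math. Phys. \textbf{6} (1965), 1155--1156.

\bibitem{Th} E. Thoma, \textit{Overcrowding and separation estimates for the Coulomb gas}. Comm. Pure Appl. Math. \textbf{77} (2024), 3227--3276.

\bibitem{Uh} A. Uhlmann, \textit{Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an interpolation theory}. Comm. Math. Phys. \textbf{54} (1977), 21--32.

\bibitem{Wi} E. Wigner, \textit{On the quantum correction for thermodynamic equilibrium}. Phys. Rev. \textbf{40} (1932), 749--759.

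\bibitem{Zw} R. W. Zwanzig, \textit{Transition from quantum to ``classical'' partition function}. Phys. Rev. \textbf{106} (1957), 13--15.

\end{thebibliography}

\end{document}
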